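\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Proposition}[lemma]{Proposition}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newtheorem{Remark}[lemma]{\sc Remark}
\newtheorem{Example}[lemma]{\sc Example}
\newtheorem{Counterexample}[lemma]{\sc Counter-Example}

\newcommand{\Sol}{\mathsf{Solid}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Tot}{Tot}
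\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Solid Koszul Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M70; Secondary 18N70, 55P48, 13B35.}
\keywords{Koszul duality, absolute operads, solid modules, completion.}

\begin{document}

\begin{abstract}
Koszul duality produces algebras in which infinite sums make sense. Regarded as ordinary algebras they can have the wrong homology, and the conjecture of Francis and Gaitsgory fails for them. We prove that this defect disappears in solid modules. For connective associative, $\EE_n$- and commutative algebras, and for connective operads without nullary operations, completion preserves Quillen homology. This holds over any connective commutative ring spectrum and needs no finiteness hypothesis. We deduce the Francis--Gaitsgory conjecture for these objects, and we show that absolute algebras and absolute operads form full subcategories of the ordinary solid ones. As an application, the completion of a connective solid commutative ring at an arbitrary ideal is idempotent and commutes with tensor products of connective modules. This was known for finitely generated ideals. Counter-examples mark the limits of the theory.
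\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\textbf{Global picture.} The derived indecomposables of an algebra over an operad, also called its \textit{Quillen homology}, form a coalgebra over the Koszul dual cooperad. The basic question of Koszul duality is how much of the algebra this coalgebra remembers. At best it remembers a completion. J.~Francis and D.~Gaitsgory conjectured that Quillen homology is an equivalence between pronilpotent algebras and conilpotent coalgebras with divided powers \cite[Conjecture 3.4.5]{FG}. Such an equivalence holds for algebras in strictly positive degrees \cite{Quillen,CH}, and under finiteness hypotheses \cite{BM}. G.~Heuts showed that the conjecture is false, already for commutative algebras over a field of characteristic zero, and he obtained an equivalence by shrinking both sides \cite{Heuts}.

\medskip

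The difficulty is visible in degree zero. Let $k[[x_1,x_2,\ldots]]$ be the product of the spaces of homogeneous polynomials in countably many variables. The series
\[
f=x_2^2+x_3^3+x_4^4+\cdots
\]
is not a finite sum of products of elements of the maximal ideal. So completion creates new indecomposables, and it is not idempotent \cite[Tag 05JA]{Stacks}.

\medskip

The operadic calculus deals with this by making infinite sums part of the structure. This leads to the \textit{absolute} algebras of B.~Le Grignou and D.~Lejay \cite{LGL}, see also \cite{PRY}, and to the \textit{absolute operads} of V.~Roca i Lucio \cite{RiL}. These are the correct Koszul dual objects, but they come at a price. An absolute operad is not defined as an operad in a symmetric monoidal category. It needs its own Bar construction, its weak equivalences are only known through that construction, and \cite{RiL} leaves open what an algebra over it should be.

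\medskip

\textbf{Main results.} We keep the ordinary notions of algebra and of Bar construction, and we enlarge the ground category to the solid modules of D.~Clausen and P.~Scholze \cite{Scholze,RC}. Ordinary modules sit inside solid ones as the \textit{discrete} objects. The reason to try this is the identity
\[
f=\sum_{n\geq 2} x_n^{\lfloor n/2\rfloor}\cdot x_n^{\lceil n/2\rceil}~.
\]
Both factors tend to zero, so $f$ is decomposable for the solid tensor product. Our first theorem says that this accounts for all the unwanted homology, in all degrees. We work over an arbitrary connective $\EE_\infty$-ring $R$.

\begin{theoremintro}[Theorems \ref{thm:completion} and \ref{thm:FG}]
Consider connective solid algebras of one of the following kinds: non-unital $\EE_n$-algebras, where $1\leq n\leq\infty$, or augmented operads without nullary operations.
\begin{enumerate}
\item The map from any such algebra to its nilpotent completion induces an equivalence on Quillen homology.
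\item Quillen homology is an equivalence between the pronilpotent algebras and all connective conilpotent coalgebras with divided powers.
\end{enumerate}
\end{theoremintro}

Thus the Francis--Gaitsgory conjecture holds for these objects. The completion step was previously understood for algebras whose homology is of finite type, or profinite as in the work of S.~Marlasca Aparicio \cite{MA}. In those cases the tensor product commutes with the relevant limits. It does not for a discrete module of infinite rank, and the proof has to go another way. The theorem also turns absoluteness from a structure into a property.

\begin{theoremintro}[Theorem \ref{thm:absolute} and Corollary \ref{cor:discrete}]
For the same kinds of algebras, the restriction functor from connective absolute solid algebras to solid algebras is fully faithful, and its image consists of the connective pronilpotent algebras. Those with discrete Quillen homology are equivalent to the connective conilpotent coalgebras with divided powers in ordinary $R$-modules.
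\end{theoremintro}

So these absolute operads are ordinary operads in a symmetric monoidal $\infty$-category. Their weak equivalences are the underlying equivalences, their Bar construction is the usual one, and they have categories of algebras which are invariant under weak equivalence.

\medskip

The same method gives a result in commutative algebra. Completion now means derived completion in the sense of Adams and Carlsson \cite{Carlsson}, which is defined for every ideal.

\begin{theoremintro}[Theorem \ref{thm:ideal} and Corollary \ref{cor:ideal}]
Let $A\to B$ be a map of connective solid commutative rings which is surjective on $\pi_0$. For all connective $A$-modules $M$ and $N$, there is a natural equivalence
\[
\widehat M\otimes_{\widehat A}\widehat N\simeq (M\otimes_AN)^{\wedge}~.
\]
In particular completion is idempotent, and the cotangent complexes $\mathbb L_{B/A}$ and $\mathbb L_{B/\widehat A}$ agree.
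\end{theoremintro}

For a finitely generated ideal, the completeness of solid tensor products is a basic result of Clausen and Scholze, see \cite[Appendix A]{Bosco}, \cite[Section 2.12]{Mann} and \cite{RC}. We know of no earlier result of this kind for infinitely generated ideals.

\medskip

All three theorems rest on a Künneth formula for completed graded algebras, Theorem \ref{thm:kunneth}. Its proof has two steps. The first shows that changing an algebra in finitely many weights does not destroy bounds on the weights of its homology. This is a graded and derived relative of the theorems of J.~Lewin and of P.~Mayr and N.~Ru\v{s}kuc on subrings of finite index \cite{Lewin,MR}. The second step is a diagonal argument. It kills infinitely many homology classes at once, by attaching cells whose weights tend to infinity. Its prototype is the splitting of a power $t^n$ into two halves in the case of a principal ideal.

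\medskip

Our results do not cover the whole conjecture, nor the curved operads of \cite{RiL}, which have nullary operations and elements of negative degree. This is not a defect of the proof: the first part of Theorem A is false for Lie algebras, for operads with nullary operations, and for non-connective associative algebras. Lie algebras and non-simply connected spaces can still be treated through their enveloping algebras and loop algebras, see Example \ref{ex:loop}.

\subsection*{Layout}
Section 1 fixes the ground category. Sections 2 and 3 carry out the two steps above and prove the Künneth formula. Section 4 proves Theorems A and B, and Section 5 proves Theorem C. The counter-examples are in the appendix.

\subsection*{Conventions}
We use the language of \cite{HA}, and all constructions are derived. An object is $n$-connective if $\pi_i$ vanishes for $i<n$. Outside the appendix, symmetric sequences are concentrated in positive arities. Their composition product is then given by finite sums
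\[
(X\circ Y)(S)=\bigoplus_{E}X(E)\otimes\bigotimes_{S'\in E}Y(S')~,
\]
where $E$ runs over the partitions of the finite set $S$. It preserves all colimits in $X$ and sifted colimits in $Y$. Its unit is denoted by $\I$. An operad is a monoid for $\circ$, and an associative algebra is an operad concentrated in arity one. The operads $\EE_n$ are taken to be non-unital.

\section{Recollections on solid modules and graded objects}

In this section, we define solid modules and isolate the one formula about them that will be used. We then introduce two finiteness conditions on graded objects.

\subsection{Solid modules}
Let $\mathsf F$ be the $\infty$-category of free $R$-modules of at most countable rank.

\begin{Definition}[Solid module]
A \textit{solid $R$-module} is an additive functor from $\mathsf F$ to spectra. These form a presentable stable $\infty$-category $\Sol$, which is symmetric monoidal for the Day convolution.
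\end{Definition}

\begin{Remark}
For $R=\mathbb Z$, this is the derived category of light solid abelian groups \cite{RC}. For general $R$, it is the countable form of what are called \textit{ultrasolid} modules \cite{MA,Kim}. Only the definition above is needed here.
\end{Remark}

The unit $\one$ is corepresented by $R$. The free module of countable rank corepresents $P=\prod_{\mathbb N}\one$, which is a compact generator with connective endomorphism ring. So $\Sol$ is, as a stable $\infty$-category, the category of modules over this ring. We set $\pi_jX=[\Sigma^jP,X]$. These functors commute with products and filtered colimits, and they detect equivalences. The tensor product preserves colimits and connective objects. The Yoneda embedding is symmetric monoidal and sends countable sums to products. Hence
\begin{equation}\label{eq:basic}
\Big(\prod_a P_a\Big)\otimes\Big(\prod_b P'_b\Big)\simeq\prod_{a,b}P_a\otimes P'_b
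\end{equation}
for countable families whose members are finite sums of copies of $P$.

The functor $V\mapsto V\otimes_R-$ embeds $R$-modules into $\Sol$. It is fully faithful and symmetric monoidal, and it preserves colimits. Its image consists of the \textit{discrete} objects. Its right adjoint $\Gamma$ is evaluation at $R$.

\begin{lemma}\label{lem:real}
Products, and limits of towers, commute with geometric realizations of connective objects.
\end{lemma}

\begin{proof}
Products are exact and preserve $n$-connective objects. In each degree, a geometric realization of connective objects is computed by a fixed skeleton, which is a finite colimit. This proves the first case. The limit of a tower is the fiber of an endomorphism of a product.
\end{proof}

Call a solid module \textit{pseudo-coherent} if it is the realization of a simplicial object whose terms are finite sums of copies of $P$. By \cite[Proposition 7.2.4.11]{HA}, these are the connective almost perfect modules over $\mathrm{End}(P)$, and they are closed under finite colimits and geometric realizations. They are also closed under tensor products, since $P\otimes P\simeq P$.

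\subsection{Graded objects}
A graded object is a sequence $X=(X_w)_{w\geq0}$, and $w$ is called the \textit{weight}. We write $\oplus X$ and $\Pi X$ for the sum and the product of the $X_w$. The functor $\Pi=\lim_d\bigoplus_{w<d}$ is lax symmetric monoidal, and $\oplus\to\Pi$ is a monoidal transformation. Both functors send graded operads and modules to operads and modules.

\begin{Definition}[Finite type and bounded objects]
A connective graded solid module $X$ is
\begin{enumerate}
\item \textit{of finite type} if every $X_w$ is pseudo-coherent;
\item \textit{$j$-bounded} if $X_w$ is $(j+1)$-connective for all large $w$;
\item \textit{bounded} if it is $j$-bounded for every $j$.
\end{enumerate}
For a graded symmetric sequence, these conditions are imposed in each arity separately.
\end{Definition}

Notice that boundedness puts no restriction on the size of $X_w$. If $X$ is bounded, then $\oplus X\to\Pi X$ is an equivalence. The $j$-bounded objects are closed under finite sums, extensions and geometric realizations. They are closed under $\otimes$, because a summand $X_a\otimes Y_b$ of large weight has $a$ or $b$ large, and hence under $\circ$.

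\begin{lemma}\label{lem:ft}
If $X$ and $Y$ are of finite type, then so is $X\otimes Y$, and $\Pi X\otimes\Pi Y\to\Pi(X\otimes Y)$ is an equivalence. The same holds for the composition product.
\end{lemma}

\begin{proof}
Resolve each $X_w$ and $Y_w$ by finite sums of copies of $P$, and apply Lemma \ref{lem:real} and \eqref{eq:basic}. In each arity, the composition product is a finite sum of tensor products.
\end{proof}

\section{Regular graded operads}

In this section, we show that a bound on the weights of the Bar construction survives any change of the operad in finitely many weights. All operads and modules are connective and graded. The weight zero part $A_0$ of an operad $A$ is both a suboperad and a quotient of $A$.

\begin{Definition}[Regular modules and operads]
A right $A$-module $M$ is \textit{regular} if $M\circ_AA_0$ is bounded. The operad $A$ is \textit{regular} if $\Br A=A_0\circ_AA_0$ is bounded.
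\end{Definition}

When $A$ is an associative algebra, regular left modules are defined in the same way. Everything in this section then also holds with left and right exchanged.

\begin{lemma}\label{lem:dev}
Let $M$ be a right $A$-module.
\begin{enumerate}
\item If $M$ and $\Br A$ are $j$-bounded, then so is $M\circ_AA_0$. In particular, bounded modules over a regular operad are regular.
\item If $M$ is regular and $Y$ is a $j$-bounded left $A$-module, then $M\circ_AY$ is $j$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an arity $n$. Only arities at most $n$ play a role. If $X$ is concentrated in one weight and $Y$ is $j$-bounded, then $X\circ_{A_0}Y$ is $j$-bounded, being the realization of the objects $X\circ A_0^{\circ s}\circ Y$.

For (1), filter $M$ by the submodules $M_{\geq w}$. The operad $A$ acts on the quotient $M_w$ through $A_0$, so $M_w\circ_AA_0\simeq M_w\circ_{A_0}\Br A$ is $j$-bounded. For large $w$, the module $M_{\geq w}$ is $(j+1)$-connective in arities at most $n$, and so is $M_{\geq w}\circ_AA_0$.

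For (2), put $X=M\circ_AA_0$. We construct a sequence $0=M^{(-1)}\to M^{(0)}\to\cdots$ with colimit $M$ and with successive cofibers $X_w\circ_{A_0}A$. Suppose that the cofiber $M'$ of $M^{(w-1)}\to M$ lies in weights at least $w$ and satisfies $M'\circ_AA_0\simeq X_{\geq w}$. Then $M'_w\simeq X_w$, which gives a map $X_w\circ_{A_0}A\to M'$. Its cofiber $M''$ satisfies the same conditions for $w+1$. We let $M^{(w)}$ be the fiber of $M\to M''$.

It follows that $M\circ_AY$ has an exhaustive increasing filtration with layers $X_w\circ_{A_0}Y$. Every layer is $j$-bounded. Since $X$ is bounded, all but finitely many layers are $(j+1)$-connective in arity $n$.
\end{proof}

\begin{Proposition}\label{prop:lewin}
Let $A$ be a regular operad. Let $B\to A$ be a map of operads with $B_0=\I$ which is an equivalence in all large weights. Then $B$ is regular, and every regular $A$-module is regular over $B$.
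\end{Proposition}

\begin{proof}
Choose $d\geq1$ such that the map is an equivalence in weights at least $d$. Then $J=A_{\geq d}$ is a right $A$-module whose restriction to $B$ is $B_{\geq d}$. The quotient $A/J$ is bounded, hence regular by Lemma \ref{lem:dev}(1). Since the free module $A$ is regular, so is $J$.

We prove by induction that $\Br B$ is $j$-bounded. There is nothing to prove for $j=-1$. Assume the claim for $j$. The cofiber $A/B$ is a bounded right $B$-module, so $(A/B)\circ_B\I$ is $j$-bounded by Lemma \ref{lem:dev}(1). The cofiber sequence
\[
\I\longrightarrow A\circ_B\I\longrightarrow (A/B)\circ_B\I
\]
shows that $A\circ_B\I$ is $j$-bounded. By Lemma \ref{lem:dev}(2), so is
\[
J\circ_B\I\simeq J\circ_A(A\circ_B\I)~.
\]
The module $B_{\geq1}/J$ is bounded, so $(B_{\geq 1}/J)\circ_B\I$ is $j$-bounded as well. Therefore $B_{\geq1}\circ_B\I$ is $j$-bounded. Finally, the cofiber sequence
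\[
B_{\geq1}\circ_B\I\longrightarrow\I\longrightarrow\Br B
\]
shows that $\Br B$ is $(j+1)$-bounded.

Along the way we have seen that $A\circ_B\I$ is bounded. If $M$ is a regular $A$-module, then $M\circ_B\I\simeq M\circ_A(A\circ_B\I)$ is bounded by Lemma \ref{lem:dev}(2).
\end{proof}

\section{The Künneth formula for completions}

In this section, we prove that $\Pi$ commutes with the Bar construction of a regular operad. Lemma \ref{lem:ft} gives this for operads of finite type, and we reduce to that case by approximation.

\subsection{Approximation by objects of finite type}
Let $\cA$ be one of the following two $\infty$-categories:
\begin{enumerate}
\item[(i)] connective graded operads $A$ with $A_0=\I$;
\item[(ii)] triples $(M,A,N)$, where $A$ is a connective graded associative algebra with $A_0=\one$, and where $M$ and $N$ are connective graded right and left $A$-modules with $M_0=N_0=0$.
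\end{enumerate}
The \textit{components} of an object are its pieces of positive weight: the $A(n)_w$ in case (i), and the $M_w$, $A_w$, $N_w$ in case (ii). The forgetful functor to families of components, with their symmetric group actions, is monadic and preserves sifted colimits. Let $T$ denote its monad. A component of weight $w$ of $T(V)$ is a finite sum of tensor products of components of $V$ of weight at most $w$. Every object $A$ has a truncation $A\to A_{<d}$, in which the components of weight at least $d$ are replaced by zero.

\begin{lemma}\label{lem:cells}
The following statements hold in $\cA$.
\begin{enumerate}
\item Objects of finite type are closed under finite colimits. The components of weight less than $d$ of a colimit only depend on the truncation of the diagram to weights less than $d$.
\item Let $A'$ be of finite type, and let $A'\to B$ be an equivalence in weights less than $d$. Then $B$ is a filtered colimit, under $A'$, of objects $A''$ of finite type such that $A'\to A''$ is an equivalence in weights less than $d$.
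\end{enumerate}
\end{lemma}

\begin{proof}
The colimit of a diagram $(A_i)$ is the realization of the objects $T(\colim_iT^sA_i)$, where the inner colimit is taken on components. This gives (1).

For (2), let $\cA_d$ be the $\infty$-category of maps out of $A'$ which are equivalences in weights less than $d$. By (1), it is closed under colimits in $\cA_{A'/}$. Consider the coproducts of $A'$ with a free object on one copy of $P$, placed in a component of weight at least $d$. They are compact objects of $\cA_d$, and they detect equivalences in $\cA_d$. Hence every object of $\cA_d$ is a filtered colimit of objects obtained from them by finite colimits. These are of finite type by (1).
\end{proof}

For $A$ in $\cA$, let $\mathsf J_A$ be the $\infty$-category of objects of finite type equipped with a map to $A$. It is essentially small and has finite colimits, so it is filtered.

\begin{Proposition}[Diagonal argument]\label{prop:diag}
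Let $\Phi$ be a functor from $\cA$ to connective graded solid modules which preserves filtered colimits, and let $A$ be an object of $\cA$. Suppose that $\Phi(B)\to\Phi(A)$ has bounded cofiber whenever $B\to A$ is an equivalence in all large weights. Then the map
\[
\colim_{A'\in\mathsf J_A}\Pi\Phi(A')\longrightarrow\Pi\Phi(A)
\]
is an equivalence.
\end{Proposition}

\begin{proof}
Fix a degree $j$ and an object $A'$ of $\mathsf J_A$. For $d\geq1$, set
\[
B_d=A\times_{A_{<d}}A'_{<d}~.
\]
The map $A'\to A$ factors through $B_d$. The map $A'\to B_d$ is an equivalence in weights less than $d$, and $B_d\to A$ is an equivalence in weights at least $d$. By hypothesis, there is an integer $w_d$ such that
\begin{equation}\label{eq:bij}
\pi_j\Phi(B_d)_w\longrightarrow\pi_j\Phi(A)_w
\end{equation}
is bijective for $w\geq w_d$. Since $B_1=A$, we can take $w_1=0$. Let $d(w)$ be the largest $d\leq w+1$ with $w_d\leq w$. Then $d(w)$ tends to infinity, and \eqref{eq:bij} is bijective for $d=d(w)$.

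Suppose that for each $w$ we are given a factorization $A'\to A^{(w)}\to B_{d(w)}$, where $A^{(w)}$ is of finite type and the first map is an equivalence in weights less than $d(w)$. Let $\widetilde A$ be the coproduct of all the $A^{(w)}$ under $A'$. It maps to $A$. For every $e$, all but finitely many of the maps $A'\to A^{(w)}$ are equivalences in weights less than $e$. By Lemma \ref{lem:cells}(1), the object $\widetilde A$ agrees in those weights with a finite coproduct under $A'$. So $\widetilde A$ belongs to $\mathsf J_A$.

We now prove injectivity on $\pi_j$. Let $(c_w)\in\prod_w\pi_j\Phi(A')_w$ map to zero in $\prod_w\pi_j\Phi(A)_w$. By \eqref{eq:bij}, the class $c_w$ vanishes in $\Phi(B_{d(w)})$. By Lemma \ref{lem:cells}(2), it vanishes in $\Phi(A^{(w)})$ for some $A^{(w)}$ as above. Then the whole family $(c_w)$ vanishes in $\Phi(\widetilde A)$.

For surjectivity, let $A'$ be the initial object, and let $(c_w)\in\prod_w\pi_j\Phi(A)_w$. By \eqref{eq:bij}, the class $c_w$ lifts to $\Phi(B_{d(w)})$, and hence to some $\Phi(A^{(w)})$. Then the family $(c_w)$ lifts to $\Phi(\widetilde A)$.
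\end{proof}

\subsection{The formula}

\begin{theorem}[Künneth formula]\label{thm:kunneth}
The following statements hold for connective graded objects.
\begin{enumerate}
\item If $A$ is a regular operad with $A_0=\I$, then $\I\circ_{\Pi A}\I\to\Pi(\I\circ_A\I)$ is an equivalence.
\item If $A$ is a regular associative algebra, and if $M$ and $N$ are regular right and left $A$-modules, then $\Pi M\otimes_{\Pi A}\Pi N\to\Pi(M\otimes_AN)$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Let us prove (1). If $A'$ is of finite type, then Lemmas \ref{lem:real} and \ref{lem:ft} give
\[
\I\circ_{\Pi A'}\I=|(\Pi A')^{\circ\bullet}|\simeq|\Pi(A'^{\circ\bullet})|\simeq\Pi(\I\circ_{A'}\I)~.
\]
We apply Proposition \ref{prop:diag} twice in each arity. For the forgetful functor its hypothesis is clear, and we obtain $\Pi A\simeq\colim_{\mathsf J_A}\Pi A'$. For the Bar construction its hypothesis follows from Proposition \ref{prop:lewin}, because $\Br B$ and $\Br A$ are both bounded. Since the Bar construction preserves filtered colimits, we get
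\[
\I\circ_{\Pi A}\I\simeq\colim_{\mathsf J_A}\I\circ_{\Pi A'}\I\simeq\colim_{\mathsf J_A}\Pi(\I\circ_{A'}\I)\simeq\Pi(\I\circ_A\I)~.
\]

Let us prove (2) when $A_0=\one$. After shifting weights, we can assume $M_0=N_0=0$. The argument above applies to the functor $(M,A,N)\mapsto M\otimes_AN$, once we check the hypothesis of Proposition \ref{prop:diag}. Let $(M',B,N')\to(M,A,N)$ be an equivalence in large weights. By Proposition \ref{prop:lewin}, the algebra $B$ and the $B$-modules $M$ and $N$ are regular. So is $N'$, since $N/N'$ is bounded. Consider the maps
\[
M'\otimes_BN'\longrightarrow M\otimes_BN'\longrightarrow M\otimes_BN\longrightarrow M\otimes_AN~.
\]
The first two have cofibers $(M/M')\otimes_BN'$ and $M\otimes_B(N/N')$, which are bounded by Lemma \ref{lem:dev}(2). The third has fiber $M\otimes_AF$, where $F$ is the fiber of the action map $A\otimes_BN\to N$. The unit of $A$ splits this action map on underlying objects, so $F\simeq(A/B)\otimes_BN$ as a graded object. Hence $F$ is connective and bounded, and so is $M\otimes_AF$, by Lemma \ref{lem:dev}(2).

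Finally, let $A_0$ be arbitrary, and put $B=A\times_{A_0}\one$. By Proposition \ref{prop:lewin}, the algebra $B$ is regular, and so are the restrictions to $B$ of all regular $A$-modules. If $N$ is a regular $A$-module, then so is $A\otimes_BN$, because $A_0\otimes_A(A\otimes_BN)\simeq A_0\otimes_BN$ is bounded by Lemma \ref{lem:dev}(2). Applying the previous case repeatedly, we find that
\[
\Pi M\otimes_{\Pi B}\Pi A\otimes_{\Pi B}\cdots\otimes_{\Pi B}\Pi A\otimes_{\Pi B}\Pi N\longrightarrow\Pi(M\otimes_BA\otimes_B\cdots\otimes_BA\otimes_BN)
\]
is an equivalence for any number of factors. These maps form a map of simplicial objects. By Lemma \ref{lem:real}, its realization is the map in the statement.
\end{proof}

\begin{Example}
Let $R$ be an ordinary commutative ring. The discrete algebra $R[x_1,x_2,\ldots]$ is regular for the polynomial degree. Hence the solid Tor of $R[[x_1,x_2,\ldots]]$ with coefficients in $R$ is the discrete exterior algebra on the $x_i$. For the non-commutative power series ring, it is $R$ in degree zero, the span of the $x_i$ in degree one, and zero in higher degrees.
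\end{Example}

\section{Koszul duality and absolute algebras}

In this section, we deduce Theorems A and B from the Künneth formula. We treat algebras and operads together, by viewing operads as algebras over a colored operad.

\subsection{Quillen homology and completion}

\begin{Definition}[Operad of associative type]
Let $\cO$ be a connective operad in $\Sol$ with $\cO(1)=\one$. It is \textit{of associative type} if there is a map $\EE_1\to\cO$ such that the right $\cO$-module $\mathcal M=\I\circ_{\EE_1}\cO$ has the following two properties: $\mathcal M(m)$ is $1$-connective for $m\geq2$, and its connectivity tends to infinity with $m$.
\end{Definition}

\begin{Example}
The operad $\EE_n$ is of associative type for $1\leq n\leq\infty$. For $n=1$ we have $\mathcal M=\I$. For $n\geq2$, the Bar construction of the free $\EE_n$-algebra on $V$ is the free $\EE_{n-1}$-algebra on $\Sigma V$, see \cite[Section 13]{GKRW}. So $\mathcal M(m)\simeq\Sigma^{m-1}\EE_{n-1}(m)$, which is $(m-1)$-connective.
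\end{Example}

For the rest of this section, we are in one of the following two settings.
\begin{enumerate}
\item[(a)] The operad $\cO$ is of associative type, and it acts on $\cW=\Sol$.
\item[(b)] The operad $\cO$ is the groupoid-colored operad encoding non-unital operads \cite[Section 5]{RiL}, and it acts on the $\infty$-category $\cW$ of solid symmetric sequences. An $\cO$-algebra $A$ is the same as an augmented operad $\I\oplus A$.
\end{enumerate}
The free algebra monad is $T=\bigoplus_{m\geq1}T_m$, where $T_m$ collects the operations with $m$ inputs and $T_1$ is the identity. In setting (b), it is the reduced tree monad, and $m$ counts vertices. We write $\Br A$ for the Bar construction of the augmented associative algebra $\one\oplus A$ in setting (a), and of the augmented operad $\I\oplus A$ in setting (b).

\textit{Quillen homology} is the left adjoint $Q$ of the trivial algebra functor $\triv$. Let $\cO_{\leq m}$ be the quotient of $\cO$ by the operations with more than $m$ inputs, let $T_{\leq m}$ be its monad, and put $t_mA=\cO_{\leq m}\circ_\cO A$. We use the following standard facts, see \cite{HH,FG,Heuts}. They come from the arity filtration of $\cO$ and from the formula $\mathrm B\cO=\I\circ_\cO\I$, and colors play no role in them.
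\begin{enumerate}
\item[(F1)] The functors $t_m$ preserve geometric realizations, and the fiber of $t_mA\to t_{m-1}A$ is naturally $T_m(QA)$. Here $t_0=0$.
\item[(F2)] The comonad $K=Q\triv$ is the Schur functor of $\mathrm B\cO$. This is the unit in arity one, and it is $1$-connective in higher arities. The counit of $K$ is the projection onto arity one.
\item[(F3)] The functor $Q$ lifts to a functor $\widetilde Q$ with values in $K$-coalgebras. Its right adjoint is $\Prim C=\Tot(\triv K^\bullet C)$.
\end{enumerate}
By definition, $K$-coalgebras are the \textit{conilpotent coalgebras with divided powers} of \cite{FG}.

\begin{Definition}[Completion]
The \textit{nilpotent completion} of $A$ is $\widehat A=\lim_mt_mA$, and $A$ is \textit{complete} if $A\to\widehat A$ is an equivalence. An algebra is \textit{nilpotent} if it is restricted from some $\cO_{\leq m}$. The \textit{pronilpotent} algebras form the closure of the nilpotent ones under limits. A map $g$ is a \textit{$Q$-equivalence} if $Qg$ is an equivalence, and $X$ is \textit{$Q$-local} if $\mathrm{Map}(-,X)$ inverts $Q$-equivalences.
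\end{Definition}

By (F1), the functors $t_m$ invert $Q$-equivalences. If $X$ is restricted from $\cO_{\leq m}$, then $\mathrm{Map}(A,X)$ only depends on $t_mA$. So pronilpotent algebras are $Q$-local. For connective $A$, the tower $(t_mA)$ has connective layers, so $\widehat A$ is connective. By Lemma \ref{lem:real}, completion preserves geometric realizations of connective algebras.

\begin{lemma}\label{lem:barQ}
Let $V$ be a connective object of $\cW$ placed in weight one. Then $\Br(TV)$ is bounded. Furthermore, if a map $g$ of connective algebras induces an equivalence on $\Br$, then it is a $Q$-equivalence.
\end{lemma}

\begin{proof}
For an augmented operad $\I\oplus A$, we have $\Br A\simeq\I\oplus\Sigma(A\circ_{\I\oplus A}\I)$. The map from $A$ to the trivial operad on $QA$ induces a natural map $A\circ_{\I\oplus A}\I\to QA$. It is an equivalence for $A=TV$, since $TV\simeq V\circ(\I\oplus TV)$ as a right module. Both sides preserve realizations, so it is always an equivalence. This proves the lemma in setting (b) and for $\cO=\EE_1$.

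In setting (a), we obtain $\Br A\simeq\one\oplus\Sigma(\mathcal M\circ_\cO A)$. The arity filtration of $\mathcal M$ gives a tower under $\mathcal M\circ_\cO A$ with layers
\[
\big(\mathcal M(m)\otimes(QA)^{\otimes m}\big)_{h\mathbb S_m}~.
\]
It converges, and $\Br(TV)$ is bounded, because the connectivity of $\mathcal M(m)$ tends to infinity. Suppose that $\Br g$ is an equivalence and that $\cofib(Qg)$ is $n$-connective, which holds for $n=0$. On the layers with $m\geq2$, the map $g$ has $(n+1)$-connective cofiber. On the first layer it is $Qg$. Since the total cofiber vanishes, $\cofib(Qg)$ is $(n+1)$-connective. By induction it is zero.
\end{proof}

\begin{theorem}\label{thm:completion}
For every connective algebra $A$, the map $A\to\widehat A$ is a $Q$-equivalence. Consequently, a connective algebra is complete if and only if it is pronilpotent, if and only if it is $Q$-local.
\end{theorem}

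\begin{proof}
Every connective algebra is a realization of free algebras on connective objects. Both $Q$ and completion preserve these realizations, so we can assume that $A=\oplus G$, where $G=TV$ is graded with $V$ in weight one. Then $\widehat A=\Pi G$. By Lemma \ref{lem:barQ}, the graded object $\Br G$ is bounded, so the composite
\[
\Br(\oplus G)\longrightarrow\Br(\Pi G)\longrightarrow\Pi\Br G
\]
is an equivalence. The second map is an equivalence by Theorem \ref{thm:kunneth}(1). So the first one is too, and Lemma \ref{lem:barQ} shows that $A\to\widehat A$ is a $Q$-equivalence.

Complete algebras are pronilpotent, and pronilpotent algebras are $Q$-local. If $A$ is connective and $Q$-local, then $A\to\widehat A$ is a $Q$-equivalence between $Q$-local algebras, hence an equivalence.
\end{proof}

\subsection{The Francis--Gaitsgory conjecture}

\begin{theorem}\label{thm:FG}
For connective $A$, the unit $A\to\Prim\widetilde QA$ is the nilpotent completion. The functors $\widetilde Q$ and $\Prim$ restrict to inverse equivalences
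\[
\{\text{connective pronilpotent }\cO\text{-algebras}\}\simeq\{\text{connective }K\text{-coalgebras}\}~.
\]
\end{theorem}

\begin{proof}
We first identify the unit, in the manner of \cite{Heuts}. Put $L=\triv Q$, so that $\Prim\widetilde QA=\Tot L^{\bullet+1}A$. The coaugmented cosimplicial algebra $A\to L^{\bullet+1}A$ becomes split after applying $Q$. So every functor $T_mQ$ sends it to a limit diagram. By (F1), so does every $t_m$, and hence so does completion. The algebras $L^{s+1}A$ are connective and nilpotent, so they are complete by Theorem \ref{thm:completion}. Therefore $\widehat A\simeq\Tot L^{\bullet+1}A$ under $A$.

Next we show that $\Prim$ preserves connective objects and is conservative on them. This is a connectivity estimate of the kind used in \cite{BK,CH}. The underlying object of $\Prim C$ is the limit of the tower of partial totalizations of $K^\bullet C$. Its $s$-th layer is $\Omega^sN^s(C)$, where $N^s(C)$ is the total fiber of the cube of codegeneracies out of $K^sC$. These codegeneracies are given by the counit. By (F2), the functor $N^s$ is therefore the summand of $K^s$ indexed by the trees with $s$ levels which have a vertex of arity at least two on every level. It is a Schur functor with $s$-connective coefficients.

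It follows that $\Omega^sN^s$ preserves connective objects, so $\Prim C$ is connective if $C$ is. Let $g$ be a map of connective coalgebras with $n$-connective cofiber. Then every $\Omega^sN^s(g)$ has $n$-connective cofiber. So $\cofib(\Prim g)$ is the limit of a tower with $n$-connective layers which starts with $\cofib(g)$. Hence
\[
\pi_n\cofib(\Prim g)\longrightarrow\pi_n\cofib(g)
\]
is surjective. If $\Prim g$ is an equivalence, induction on $n$ shows that $g$ is one.

Finally, let $C$ be a connective coalgebra. The algebra $\Prim C$ is connective and is a limit of trivial algebras, so it is complete by Theorem \ref{thm:completion}. By the first step, the unit is an equivalence on $\Prim C$. By the triangle identity, $\Prim$ sends the counit $\widetilde Q\Prim C\to C$ to an equivalence. By conservativity, the counit is an equivalence.
\end{proof}

\subsection{Absolute algebras}

\begin{Definition}[Absolute algebra]
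An \textit{absolute $\cO$-algebra} is an algebra over the monad $\widehat T=\lim_mT_{\leq m}$, whose underlying functor is $\prod_mT_m$.
\end{Definition}

In setting (b), this is the reduced completed tree monad which defines absolute partial operads in \cite[Appendix A]{RiL}, now taken in solid modules.

\begin{theorem}\label{thm:absolute}
Restriction along $T\to\widehat T$ is an equivalence between connective absolute $\cO$-algebras and connective pronilpotent $\cO$-algebras.
\end{theorem}

\begin{proof}
Consider the forgetful functor from complete connective algebras to connective objects of $\cW$. By Theorem \ref{thm:completion}, it has the left adjoint $V\mapsto(TV)^\wedge$. It is conservative. Completion preserves realizations, so complete connective algebras are closed under them, and the forgetful functor preserves them. By \cite[Theorem 4.7.3.5]{HA}, it is monadic. Let $T'$ be its monad. Connective $\cO_{\leq m}$-algebras are complete, so there are compatible maps of monads $T'\to T_{\leq m}$ under $T$. The induced map $T'\to\widehat T$ is an equivalence on underlying functors.
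\end{proof}

\begin{Corollary}\label{cor:discrete}
Suppose that $\cO$ is discrete, as is the case for $\EE_n$ and in setting (b). Then the connective $K$-coalgebras formed in ordinary $R$-modules are equivalent to the connective pronilpotent solid algebras with discrete Quillen homology. If $C$ is such a coalgebra, then $\Gamma\Prim C$ is the algebra of primitives of $C$ computed in $R$-modules.
\end{Corollary}

\begin{proof}
The embedding of discrete objects is fully faithful and commutes with $K$, so the first statement follows from Theorem \ref{thm:FG}. The second holds because $\Gamma$ preserves limits and is a left inverse of this embedding.
\end{proof}

\begin{Example}[The complete Cobar construction]
Let $R$ be a field of characteristic zero. Let $\mathcal C$ be a dg partial cooperad without nullary operations, concentrated in positive degrees, with $\mathcal C(1)$ otherwise arbitrary. Its Cobar construction $\Omega\mathcal C$ is cofibrant and connective, so $t_m\Omega\mathcal C$ is its quotient by the trees with more than $m$ vertices. Its solid completion is $\prod_mT_m(s^{-1}\mathcal C)$. The functor $\Gamma$ sends this to the uncurved form of the complete Cobar construction of \cite{RiL}. By Theorem \ref{thm:completion}, the ordinary Bar construction of this solid operad is $\I\oplus\mathcal C$. No cofree non-conilpotent cooperad is needed to recover $\mathcal C$.
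\end{Example}

\begin{Example}[Loop spaces and Lie algebras]\label{ex:loop}
Let $X$ be any connected pointed space, and let $A=R[\Omega X]$ be its augmented loop algebra. Theorem \ref{thm:completion} for $\EE_1$ gives
\[
\Br(\widehat A)\simeq\Br(A)\simeq R[X]~,
\]
with no hypothesis on $\pi_1X$ or on the size of $X$. In the same way, the completed enveloping algebra of a connective dg Lie algebra in characteristic zero has the Chevalley--Eilenberg complex as its solid Bar construction.
\end{Example}

\section{Application: completion at an arbitrary ideal}

In this section, we leave the augmented setting and prove Theorem C. A solid commutative ring is an $\EE_\infty$-algebra in $\Sol$. Fix a map $A\to B$ of connective solid commutative rings which is surjective on $\pi_0$, so that its fiber $J$ is connective.

\begin{Definition}[Adams completion, \cite{Carlsson}]
The \textit{completion} of an $A$-module $M$ along $A\to B$ is
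\[
\widehat M=\Tot\big(B^{\otimes_A(\bullet+1)}\otimes_AM\big)~.
\]
The module $M$ is \textit{complete} if $M\to\widehat M$ is an equivalence.
\end{Definition}

Completion is lax symmetric monoidal. So $\widehat A$ is a commutative ring mapping to $B$, and $\widehat M$ is an $\widehat A$-module. For discrete Noetherian rings, $\Gamma\widehat A$ is the classical adic completion, see \cite{Carlsson} and \cite[Section 4.1]{BBST}.

\begin{theorem}\label{thm:ideal}
For connective $A$-modules $M$ and $N$, the natural map
\[
\widehat M\otimes_{\widehat A}\widehat N\longrightarrow(M\otimes_AN)^\wedge
\]
is an equivalence.
\end{theorem}

\begin{proof}
The $s$-th partial totalization defining $\widehat M$ is the cofiber of $J^{\otimes_A(s+1)}\otimes_AM\to M$, see \cite[Proposition 2.14]{MNN}. The layers $B\otimes_AJ^{\otimes_As}\otimes_AM$ of this tower are connective, so $\widehat M$ is connective. By Lemma \ref{lem:real}, both sides of our map commute with geometric realizations of tuples $(A\to B,M,N)$.

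The functor sending such a tuple to the four connective solid modules $(J,A,M,N)$ is conservative and preserves sifted colimits. Its left adjoint sends $(X,Y,Z,Z')$ to
\[
A=\Sym(X\oplus Y)\longrightarrow B=\Sym(Y)~,\qquad M=A\otimes Z~,\qquad N=A\otimes Z'~.
\]
Every tuple is a realization of tuples of this form, so it suffices to treat these.

Place $X$ in weight one, and $Y$, $Z$, $Z'$ in weight zero. Then $A_0=B$, and $B\otimes_AB\simeq B\otimes\Sym(\Sigma X)$ is $w$-connective in weight $w$. So $A$ is regular, and so are the free modules $M$ and $N$. Every term
\[
B^{\otimes_A(s+1)}\otimes_AM\simeq B\otimes\Sym(\Sigma X)^{\otimes s}\otimes Z
\]
is bounded, so its sum over the weights equals its product. The totalization of these terms in graded objects is $M$, because $J^{\otimes_As}$ lies in weights at least $s$. Since $\Pi$ preserves limits, the completion of $\oplus M$ is $\Pi M$. The same holds for $A$, $N$ and $M\otimes_AN$. These identifications are induced by the monoidal transformation $\oplus\to\Pi$, so our map becomes the map of Theorem \ref{thm:kunneth}(2).
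\end{proof}

\begin{Corollary}\label{cor:ideal}
Let $M$ be a connective $A$-module.
\begin{enumerate}
\item The map $B\otimes_AM\to B\otimes_{\widehat A}\widehat M$ is an equivalence.
\item The ring $\widehat A$ and the module $\widehat M$ are complete along $\widehat A\to B$.
\item The map $\mathbb L_{B/A}\to\mathbb L_{B/\widehat A}$ is an equivalence.
\item The tensor product of two connective complete $\widehat A$-modules is complete.
\end{enumerate}
\end{Corollary}

\begin{proof}
Every $B$-module is complete as an $A$-module, since its cosimplicial object is split. So (1) is the case $N=B$ of the theorem. In particular $B\otimes_AB\simeq B\otimes_{\widehat A}B$. The cosimplicial object defining $\widehat M$ has as its terms tensor products over $B$ of copies of $B\otimes_AB$ and of $B\otimes_AM$. By (1), it does not change when $(A,M)$ is replaced by $(\widehat A,\widehat M)$. This gives (2). By base change, $\mathbb L_{B/A}$ is the pullback of $\mathbb L_{(B\otimes_AB)/B}$ along the multiplication map, which gives (3). Statement (4) follows from (2) and from the theorem applied to $\widehat A\to B$.
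\end{proof}

\appendix
\section{Are the hypotheses needed?}

The purpose of this appendix is to show that Theorem \ref{thm:completion} fails in three natural situations. In each of them there are long monomials which can only be cut near one end. Let $R$ be a field of characteristic zero, and let $A$ be a free algebra on a discrete graded vector space $V$ placed in weight one.

In each arity and homological degree, $\Pi A$ is the filtered colimit of the objects $\Pi A'$, where $A'$ runs over the graded subspaces of $A$ which are finite dimensional in each weight. By Lemma \ref{lem:ft}, an element $f=(f_w)$ of $\Gamma\Pi A$ is decomposable only if there is a single such $A'$ for which every $f_w$ is a sum of products of two elements of $A'$. Here $A'$ involves finitely many arities and degrees. Suppose that $f_1=0$ and that $f$ is not decomposable. Then $f$ is non-zero in the strict indecomposables of $\Pi A$, hence in its Quillen homology, and it maps to zero under the retraction $Q(\Pi A)\to V$. So $A\to\widehat A=\Pi A$ is not a $Q$-equivalence.

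\begin{Counterexample}[Lie algebras]
Let $A$ be the free Lie algebra on elements $y,x_1,x_2,\ldots$ of degree zero, and let
\[
f=\sum_{n\geq1}\mathrm{ad}(x_n)^n(y)~.
\]
Consider the multihomogeneous component of degree $n$ in $x_n$ and degree one in $y$. A Lie monomial in $x_n$ alone is non-zero only in weight one. So a bracket contributes to this component only if $x_n$ occurs in the weight one part of one of its arguments. This would have to happen in $A'_1$ for every $n$, which is impossible.
\end{Counterexample}

\begin{Counterexample}[Nullary operations]
Let $A$ be the free non-unital operad on operations $\mu_n$ of arity $n$ and $c_n$ of arity zero, for $n\geq2$, all of degree zero. Let
\[
f=\sum_{n\geq 2}\mu_n(c_n,\ldots,c_n)~.
\]
Every way of writing the $n$-th term as a partial composition cuts off one copy of $c_n$. So all the $c_n$ would occur in $A'(0)_1$, which is impossible.
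\end{Counterexample}

\begin{Counterexample}[Non-connective algebras]
Let $A$ be the free non-unital associative algebra on elements $x_n$ of degree $2$ and $y_n$ of degree $-2$, and let
\[
f=\sum_{n\geq1}x_n^ny_n^n~.
\]
A decomposition of $f$ only involves factors whose degree lies in some interval $[-2c,2c]$. Every cut of $x_n^ny_n^n$ into two such factors splits off $x_n^a$ or $y_n^a$, with $1\leq a\leq c$. So $A'$ would be infinite dimensional in some weight at most $c$, which is impossible.
\end{Counterexample}

\begin{thebibliography}{GKRW18}

\bibitem[BBST26]{BBST} B. Bhatt, M. Blickle, K. Schwede and K. Tucker, \textit{$F$-finite schemes have a dualizing complex}, arXiv:2604.20005.

\bibitem[Bos23]{Bosco} G. Bosco, \textit{Rational $p$-adic Hodge theory for rigid-analytic varieties}, arXiv:2306.06100.

\bibitem[BK72]{BK} A. K. Bousfield and D. M. Kan, \textit{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

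\bibitem[BM19]{BM} L. Brantner and A. Mathew, \textit{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[Car08]{Carlsson} G. Carlsson, \textit{Derived completions in stable homotopy theory}, J. Pure Appl. Algebra 212 (2008).

\bibitem[CH19]{CH} M. Ching and J. E. Harper, \textit{Derived Koszul duality and TQ-homology completion of structured ring spectra}, Adv. Math. 341 (2019).

\bibitem[FG12]{FG} J. Francis and D. Gaitsgory, \textit{Chiral Koszul duality}, Selecta Math. 18 (2012).

\bibitem[GKRW18]{GKRW} S. Galatius, A. Kupers and O. Randal-Williams, \textit{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem[HH13]{HH} J. E. Harper and K. Hess, \textit{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. 17 (2013).

\bibitem[Heu24]{Heuts} G. Heuts, \textit{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.

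\bibitem[Kim26]{Kim} H. Kim, \textit{Algebraic $\mathbb A^1$-invariance of K-theory for affinoid Tate adic spaces of good reduction}, arXiv:2611.05111.

\bibitem[LGL18]{LGL} B. Le Grignou and D. Lejay, \textit{Homotopy theory of linear cogebras}, arXiv:1803.01376.

\bibitem[Lew67]{Lewin} J. Lewin, \textit{Subrings of finite index in finitely generated rings}, J. Algebra 5 (1967).

\bibitem[Lur17]{HA} J. Lurie, \textit{Higher Algebra}, 2017.

\bibitem[Man22]{Mann} L. Mann, \textit{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

\bibitem[MA24]{MA} S. Marlasca Aparicio, \textit{Ultrasolid homotopical algebra}, arXiv:2406.04063.

\bibitem[MNN17]{MNN} A. Mathew, N. Naumann and J. Noel, \textit{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem[MR17]{MR} P. Mayr and N. Ru\v{s}kuc, \textit{Presentations for subrings and subalgebras of finite co-rank}, arXiv:1709.04435.

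\bibitem[PRY26]{PRY} D. Petersen, V. Roca i Lucio and S. Yalin, \textit{Unifying Koszul dualities via point-set models}, arXiv:2603.29910.

\bibitem[Qui69]{Quillen} D. Quillen, \textit{Rational homotopy theory}, Ann. of Math. 90 (1969).

\bibitem[RiL22]{RiL} V. Roca i Lucio, \textit{Curved operadic calculus}, arXiv:2201.07155.

\bibitem[RC26]{RC} J. E. Rodr\'iguez Camargo, \textit{Notes on solid geometry}, arXiv:2603.03012.

\bibitem[Sch26]{Scholze} P. Scholze, \textit{Lectures on condensed mathematics}, arXiv:2605.03658.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \textit{The Stacks project}.

\end{thebibliography}

\end{document}
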